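\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Talbot effect for KdV with measure data]
{The Talbot effect for the periodic Korteweg--de Vries equation with measures as initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac masses are shown to revive under the periodic KdV flow exactly as they do under the linear flow. If the initial value is a finite measure with an atom, then the solution is a measure precisely at the rational times. This follows from a nonlinear smoothing theorem for data of any size whose Fourier coefficients are $O(|n|^a)$ with $a<1/2$. The theorem also applies to white noise.
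\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation on the circle $\T=\R/\Z$ is
\begin{equation}\label{kdv}
u_t=-u_{xxx}+6uu_x,\qquad u|_{t=0}=q .
\end{equation}
By a theorem of Kappeler and Topalov \cite{KT} it has a global solution for every real $q\in H^{-1}(\T)$, and so for every finite real measure. Write $\hat q(n)=\int_0^1q\,e^{-2\pi inx}dx$ and $\kappa=\hat q(0)$. Linearization at the constant $\kappa$ gives the Airy flow
\begin{equation}\label{airy}
S(t)q=\sum_{n\in\Z}e^{i\omega_nt}\hat q(n)e^{2\pi inx},\qquad \omega_n=(2\pi n)^3+12\pi\kappa n .
\end{equation}
We call a time $t$ \emph{rational} if $4\pi^2t\in\mathbb{Q}$. At such a time the Airy flow splits a Dirac mass into finitely many Dirac masses. This is the Talbot effect, also called dispersive quantization \cite{BK,Olv,Osk}.

Olver \cite{Olv} asked whether the effect survives the nonlinearity, and Chen and Olver \cite{CO} studied this numerically for step functions. Erdo\u gan and Tzirakis \cite{ET} settled the case of data of bounded variation (see also \cite{CET}). They proved that, for $q\in H^s$ with $s>-1/2$, the difference $u(t)-S(t)q$ is smoother than $q$ by any number of derivatives less than $\min(2s+1,1)$. For integers $s\ge0$, Kappeler, Schaad and Topalov \cite{KST} gained one derivative uniformly in time by correcting the frequencies.

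The gain $2s+1$ vanishes at $s=-1/2$, whereas a Dirac mass lies in $H^s$ only for $s<-1/2$. For small measures, well-posedness was proved by Bourgain \cite{Bou}. Kappeler and Molnar \cite{KM1} extended it to the spaces $F_a$, $0\le a<1/2$, of real distributions with
$$
\|q\|_a=\sup_{n\in\Z}\,(1+|n|)^{-a}|\hat q(n)|<\infty .
$$
These results do not locate the singularities of $u(t)$, and they do not decide whether $u(t)$ is a measure. To our knowledge the revival of Dirac masses for KdV has remained open. (For the cubic Schr\"odinger equation see \cite{BV}.)

In this paper that question is settled. We prove that, for every $q\in F_a$ and $n\ge1$,
\begin{equation}\label{intro}
|\hat u(n,t)-e^{i\omega_nt}\hat q(n)|\le C\bigl(n^{2a-1}\log 2n+|t|\,n^{3a-1}\bigr).
\end{equation}
The range $a<1/2$ is the whole range in which $F_a\subset H^{-1}$, and the exponent $3a-1$ is optimal for $a>0$. Measures belong to $F_0$, so for them $u(t)-S(t)q$ is a function in $H^s$ for every $s<1/2$.

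The paper is arranged as follows. In section \ref{sec2} the $n$th Fourier coefficient of a potential is expressed, up to a small error, by the length of the $n$th spectral gap and one zero of a band-edge eigenfunction. In section \ref{sec3} we follow this zero in time for finite-gap solutions. The phases and frequencies are hyperelliptic integrals, and we estimate them independently of the genus. In section \ref{sec4} we pass to the limit and obtain the smoothing theorem (Theorem \ref{thm:main}) and the Talbot effect (Theorem \ref{thm:talbot}). Two elementary sums are estimated in the appendix.

We fix $0\le a<1/2$ and $R>0$, and set
$$
\eps_n=n^{a-1}\log 2n\qquad(n\ge1).
$$
Unless stated otherwise, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $a$ and $R$.

\section{Hill's operator with a rough potential}\label{sec2}

\subsection{Known results}

The solution of (\ref{kdv}) always means the one given by part (i) of the next proposition.

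\begin{prop}\label{prop:known}
{\rm (i) (\cite{KT}, see also \cite{KV})} For every $T>0$ the solution map of (\ref{kdv}) extends uniquely from smooth real data to a continuous map $H^{-1}\to C([-T,T];H^{-1})$.

{\rm (ii) (\cite{KVZ})} Let $-1\le s<0$. For smooth real solutions, $\sup_t\|u(t)\|_{H^s}$ is bounded in terms of $s$ and an upper bound for $\|q\|_{H^s}$.

{\rm (iii) (\cite{KMo,Kor,KT})} For real $u\in H^{-1}(\T)$, the eigenvalues of $-d^2/dx^2+u$ on $\R/2\Z$ can be listed as
$$
\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\cdots .
$$
Each is a continuous function of $u\in H^{-1}$ and is conserved by (\ref{kdv}). The eigenfunctions for $\lambda_n^\pm$ satisfy $f(x+1)=(-1)^nf(x)$.
\end{prop}

Set $G_0=\{\lambda_0\}$. For $k\ge1$ let $G_k=[\lambda_k^-,\lambda_k^+]$ be the $k$th gap, $\gamma_k$ its length and $\tau_k$ its midpoint.

\subsection{Fourier coefficients and band edges}

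We use the familiar reduction to two resonant Fourier modes (cf.\ \cite{DM,KM1}). It is usually applied to compare $\gamma_n$ with $2|\hat u(n)|$. Here the argument of $\hat u(n)$ is needed as well.

\begin{prop}\label{prop:edge}
There are $c_0,C_0>0$, depending only on $a$ and satisfying $c_0C_0\le1/2$, with the following property. Let $u$ be smooth and real, with $\hat u(0)=0$ and $\|u\|_a\le M$. If $n\ge2$ and $M\eps_n\le c_0$, then $|\lambda_n^\pm-\pi^2n^2|\le n$, and a real eigenfunction for $\lambda_n^-$ has a zero $x_0$ such that
\begin{equation}\label{edge}
\Bigl|\hat u(n)-\frac{\gamma_n}{2}e^{-2\pi inx_0}\Bigr|\le C_0M^2n^a\eps_n .
\end{equation}
\end{prop}

\begin{proof}
In this proof the constants depend only on $a$. Let
$$
f(x)=\sum_{j\in\Z}f_je^{\pi i(2j-n)x}
$$
be a real eigenfunction with eigenvalue $\pi^2n^2+z$, where $|z|\le n$. Then $f_0=\bar f_n$. With $g_j=\sum_l\hat u(j-l)f_l$ the equation reads
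$$
\bigl(4\pi^2j(j-n)-z\bigr)f_j+g_j=0 .
$$
For $j\ne0,n$ we have $|j(j-n)|\ge n/2$. Therefore
\begin{equation}\label{fg}
zf_n=g_n,\qquad |f_j|\le\frac{|g_j|}{|j(j-n)|}\quad(j\ne0,n).
\end{equation}

Put $w_j=(n+|j|)^a$ and $\|g\|=\sup_j|g_j|/w_j$, which is finite. Since $n(1+|j-l|)\le(n+|j|)(n+|l|)$, we have $|\hat u(j-l)|\le Mn^{-a}w_jw_l$. By (\ref{fg}) and (\ref{sum1}) with $b=2a$,
\begin{equation}\label{g}
|g_j-\hat u(j)f_0-\hat u(j-n)f_n|
\le \frac{Mw_j\|g\|}{n^{a}}\sum_{l\ne0,n}\frac{w_l^2}{|l(l-n)|}
\le CM\eps_nw_j\|g\| .
\end{equation}
Also $|\hat u(j)|+|\hat u(j-n)|\le3Mw_j$. If $c_0$ is small, it follows that $\|g\|\le6M|f_n|$. In particular $f_n\neq0$, for otherwise $f=0$ by (\ref{fg}).

Normalize $f$ so that $f_n=e^{i\alpha}$ with $\alpha$ real. From (\ref{fg}) and (\ref{sum1}) with $b=a$, and from (\ref{g}) with $j=n$, we get
\begin{equation}\label{two}
\sum_{j\ne0,n}|f_j|\le CM\eps_n,\qquad |z-\hat u(n)e^{-2i\alpha}|\le CM^2n^a\eps_n .
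\end{equation}
Thus $|z|\le CMn^a\le n/2$ if $c_0$ is small. We have shown that $|z|\le n$ implies $|z|\le n/2$, and this applies to all the potentials $su$, $0\le s\le1$. The functions $\lambda_n^\pm(su)-\pi^2n^2$ are continuous in $s$ and vanish at $s=0$. Hence $|\lambda_n^\pm-\pi^2n^2|\le n$, and then $\gamma_n\le CMn^a$.

Choose orthogonal real eigenfunctions $f^\pm$ for $\lambda_n^\pm$, normalized as above, with phases $\alpha_\pm$. Orthogonality and (\ref{two}) give
$$
|e^{2i\alpha_+}+e^{2i\alpha_-}|=2|\cos(\alpha_+-\alpha_-)|\le CM^2\eps_n^2 .
$$
Apply the second estimate in (\ref{two}) to $f^+$ and to $f^-$, and subtract. Since $M\eps_n\le c_0$, the result is
\begin{equation}\label{gam}
|\gamma_n+2\hat u(n)e^{-2i\alpha_-}|\le CM^2n^a\eps_n .
\end{equation}
Finally $|f^-(x)-2\cos(\pi nx+\alpha_-)|\le CM\eps_n$ by (\ref{two}). So $f^-$ has a zero $x_0$, and
$$
|e^{2i\alpha_-}+e^{-2\pi inx_0}|=2|\cos(\pi nx_0+\alpha_-)|\le CM\eps_n .
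$$
With (\ref{gam}) this proves (\ref{edge}). Decreasing $c_0$ gives $c_0C_0\le1/2$.
\end{proof}

\subsection{Uniform bounds}

Let $B$ be the set of $q\in F_a$ with $\hat q(0)=0$ and $\|q\|_a\le R$. Fix $\sigma$ with $\frac12+a<\sigma<1$. The set $B$ is bounded in $H^{-\sigma}$ and compact in $H^{-1}$.

\begin{prop}\label{prop:gaps}
For smooth $q\in B$ we have $|\lambda_0|\le C$, and for $k\ge1$, $j\ge0$,
$$
|\lambda_k^\pm-\pi^2k^2|\le Ck,\qquad\gamma_k\le Ck^a,\qquad \dist(G_j,G_k)\ge c\,|j^2-k^2| .
$$
\end{prop}

\begin{proof}
Choose $N\ge2$ such that $R\eps_k\le c_0$ for all $k\ge N$. For $j,k\ge N$ the assertions follow from Proposition \ref{prop:edge}. For $j,k\le N$ they follow from Proposition \ref{prop:known} (iii) and the compactness of $B$. If $j<N<k$, then $\dist(G_j,G_k)\ge\dist(G_N,G_k)\ge ck^2$.
\end{proof}

The boundedness of orbits in $F_a$ is due to Kappeler and Molnar \cite{KM1}. We include a short proof of the version we need.

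\begin{prop}\label{prop:bound}
If $q\in B$ is smooth, then $\|u(t)\|_a\le C$ for all $t\in\R$.
\end{prop}

\begin{proof}
Fix $t$ and set $M=\|u(t)\|_a<\infty$. The mean and the gap lengths are conserved. If $n\ge2$ and $M\eps_n\le c_0$, then Propositions \ref{prop:edge} and \ref{prop:gaps} give
$$
n^{-a}|\hat u(n,t)|\le C+M/2 .
$$
Choose $b$ with $\sigma-a<b<1-a$. Since $\eps_n\le Cn^{-b}$, every other $n\ge1$ satisfies $n\le C(1+M)^{1/b}$. For these $n$, Proposition \ref{prop:known} (ii) with $s=-\sigma$ gives
$$
n^{-a}|\hat u(n,t)|\le Cn^{\sigma-a}\le C(1+M)^{(\sigma-a)/b}.
$$
Hence $M\le C+M/2+C(1+M)^{(\sigma-a)/b}$. The exponent is less than one, so $M\le C$.
\end{proof}

\section{Finite-gap solutions}\label{sec3}

\subsection{Dirichlet eigenvalues and the monodromy}

A real potential in $L^2(\T)$ is called \emph{finite-gap} if the set $J=\{k:\gamma_k>0\}$ is finite. Such potentials are smooth, and they are dense in $L^2(\T;\R)$ \cite{Hoc,MO}. In this section $u$ is the solution with a finite-gap initial value $q\in B$. We assume $g=\#J\ge1$. Sums and products over gaps are taken over $J$.

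Let $\rho_j(\lambda)=\sqrt{(\lambda-\lambda_j^-)(\lambda-\lambda_j^+)}$ be the branch on $\mathbb{C}\setminus G_j$ with $\rho_j\sim\lambda$ at infinity. With the principal branch of $\sqrt{\lambda-\lambda_0}$, set
\begin{align*}
y(\lambda)&=\sqrt{\lambda-\lambda_0}\,\prod_j\rho_j(\lambda)&&(\operatorname{Im}\lambda>0),\\
y_k(\lambda)&=\sqrt{\lambda-\lambda_0}\,\prod_{j\ne k}\rho_j(\lambda)&&(\lambda\in G_k).
\end{align*}
The function $y_k$ is real and has no zeros. We parametrize $G_k$ by $m_k(s)=\tau_k-\frac12\gamma_k\cos s$.

The following facts are classical \cite{Dub,Hoc,IM,MO,MvM}; see also \cite[Chapter 1]{GH}.

\begin{prop}\label{prop:classical}
{\rm (i)} For $k\in J$, the Dirichlet problem for $-d^2/dx^2+u(\cdot,t)$ on $[x,x+1]$ has exactly one eigenvalue $\mu_k(x,t)$ in $G_k$, and
\begin{equation}\label{trace}
u=\lambda_0+2\sum_k(\tau_k-\mu_k).
\end{equation}
There are smooth real functions $\varphi_k(x,t)$ such that $\mu_k=m_k(\varphi_k)$, $\varphi_k(x+1,t)=\varphi_k(x,t)+2\pi k$ and
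\begin{equation}\label{dub}
\partial_x\varphi_k=\frac{2y_k(\mu_k)}{\prod_{j\ne k}(\mu_k-\mu_j)},\qquad
\partial_t\varphi_k=(2u+4\mu_k)\,\partial_x\varphi_k .
\end{equation}

{\rm (ii)} The eigenvalues of the monodromy matrix are $e^{\pm ip(\lambda)}$, where, for certain $\nu_j\in G_j$,
\begin{equation}\label{p}
p(\lambda)=\int_{\lambda_0}^\lambda\frac{\prod_j(\zeta-\nu_j)}{2y(\zeta)}\,d\zeta\qquad(\operatorname{Im}\lambda\ge0).
\end{equation}
The function $p$ is purely imaginary on $(-\infty,\lambda_0]$, equals $\pi k+iv(\lambda)$ with $v\ge0$ on $G_k$, and is real on the rest of the real axis. Since $\hat q(0)=0$, we have $p(\lambda)=\lambda^{1/2}+O(\lambda^{-3/2})$ at infinity.
\end{prop}

In expansions at $\lambda=\infty$ the implied constants may depend on $q$.

\subsection{Phases and frequencies}

For a function $h$ on $G_k$ put
$$
\langle h\rangle_k=\frac1\pi\int_0^\pi\frac{h(m_k(s))}{y_k(m_k(s))}\,ds
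=\frac1\pi\int_{G_k}\frac{h(\lambda)\,d\lambda}{y_k(\lambda)\sqrt{(\lambda-\lambda_k^-)(\lambda_k^+-\lambda)}} .
$$
A real polynomial $P$ with $\langle P\rangle_k=0$ has a zero in $G_k$. So for each $n\in J$ there is a unique real polynomial $P_n$ of degree at most $g-1$ such that $\langle P_n\rangle_n=1$ and $\langle P_n\rangle_k=0$ for $k\ne n$. Define
$$
W_{nk}(\varphi)=\int_0^\varphi\frac{P_n(m_k(s))}{y_k(m_k(s))}\,ds,\qquad
\Theta_n(x,t)=\sum_kW_{nk}(\varphi_k(x,t)).
$$
For $k\ne n$ the function $W_{nk}$ has period $2\pi$, while $W_{nn}(\varphi+2\pi)=W_{nn}(\varphi)+2\pi$.

The linearity of $\Theta_n$ is the usual linearization by the Abel map. Formula (\ref{freq}) is the finite-gap case of a formula of Kappeler and Molnar \cite{KM2}. We derive both in the present normalization.

\begin{prop}\label{prop:phase}
Let $n\in J$. Then $P_n(\lambda)=\pi n\prod_{j\ne n}(\lambda-\sigma_j)$ with some $\sigma_j\in G_j$, and
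\begin{gather}
\Theta_n(x,t)=\Theta_n(0,0)+2\pi nx+\Omega_nt,\label{lin}\\
\Omega_n=(2\pi n)^3-24\pi\sum_kk\,\langle v^2P_n\rangle_k .\label{freq}
\end{gather}
\end{prop}

\begin{proof}
Write $P_n=b_0\lambda^{g-1}+b_1\lambda^{g-2}+\cdots$, with $b_1=0$ if $g=1$. Let $\Xi(\lambda)=\prod_k(\lambda-\mu_k)$. Expanding the partial fraction decomposition of $P_n/\Xi$ at infinity gives
$$
\sum_k\frac{P_n(\mu_k)}{\Xi'(\mu_k)}=b_0,\qquad
\sum_k\frac{\mu_kP_n(\mu_k)}{\Xi'(\mu_k)}=b_1+b_0\sum_k\mu_k .
$$
By (\ref{dub}) and (\ref{trace}) it follows that $\partial_x\Theta_n=2b_0$, and that $\partial_t\Theta_n$ is the constant
$$
\Omega_n=4b_0\Bigl(\lambda_0+2\sum_k\tau_k\Bigr)+8b_1 .
$$
Since $\Theta_n(x+1,t)-\Theta_n(x,t)=2\pi n$, we have $b_0=\pi n$. This proves (\ref{lin}). It also proves the factorization, because $P_n$ has a zero in each $G_j$ with $j\in J\setminus\{n\}$.

At infinity, $P_n/y=\pi n\lambda^{-3/2}+\frac18\Omega_n\lambda^{-5/2}+O(\lambda^{-7/2})$. Hence
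$$
\frac{p^3P_n}{y}=\pi n+\frac{\Omega_n}{8\lambda}+O(\lambda^{-2}).
$$
Integrate this function around a large half-disc in the upper half-plane, and take imaginary parts. The singularities at the band edges are integrable. The arc contributes $\pi\Omega_n/8$ in the limit. On the real axis the integrand is real outside the gaps $G_k$, $k\in J$. On $G_k$ we have
$$
y=iy_k\sqrt{(\lambda-\lambda_k^-)(\lambda_k^+-\lambda)},\qquad
\operatorname{Re}p^3=\pi^3k^3-3\pi kv^2 .
$$
Therefore $\Omega_n=8\sum_k\langle(\pi^3k^3-3\pi kv^2)P_n\rangle_k$, which is (\ref{freq}).
\end{proof}

\subsection{Estimates independent of the genus}

\begin{prop}\label{prop:est}
For every $n\in J$,
\begin{gather}
\sum_{k\ne n}\sup_\varphi|W_{nk}(\varphi)|\le C\eps_n,\label{W}\\
\Bigl|\Omega_n-(2\pi n)^3+\frac{3\gamma_n^2}{4\pi n}\Bigr|\le C\bigl(n^{-1}+n^{3a-2}\log2n\bigr).\label{Om}
\end{gather}
\end{prop}

\begin{proof}
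Let $\lambda\in G_k$ and $s_j\in G_j$, where $j\ne k$. The ratio $(\lambda-s_j)/\rho_j(\lambda)$ is positive, and the absolute value of its logarithm is at most $\gamma_j/\dist(G_j,G_k)$. By Proposition \ref{prop:gaps} and (\ref{sum2}) with $b=a$, the sum of these bounds over $j\ne k$ is $O(\eps_k)$. Thus, for every subset $I\subset J\setminus\{k\}$,
\begin{equation}\label{prod}
\prod_{j\in I}\frac{\lambda-s_j}{\rho_j(\lambda)}=e^{O(\eps_k)}\qquad(\lambda\in G_k).
\end{equation}
Proposition \ref{prop:gaps} also gives $\sqrt{\lambda-\lambda_0}=\pi k\,e^{O(\eps_k)}$ on $G_k$, and $|\rho_n|\ge c|n^2-k^2|$ on $G_k$ for $k\ne n$. From the factorization of $P_n$ we obtain
\begin{equation}\label{P}
\frac{P_n}{y_n}=1+O(\eps_n)\ \text{ on }G_n,\qquad
\Bigl|\frac{P_n}{y_k}\Bigr|\le\frac{Cn\gamma_k}{k|n^2-k^2|}\ \text{ on }G_k\quad(k\ne n).
\end{equation}
For $k\ne n$ the function $W_{nk}$ is periodic and vanishes at $0$. So the left side of (\ref{W}) is at most $Cn\sum_{k\ne n}k^{a-1}/|n^2-k^2|$. This is $O(\eps_n)$ by (\ref{sum2}).

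Next, (\ref{p}) and (\ref{prod}) give, for $0\le s\le\pi$,
$$
v(m_k(s))=\int_0^s\Bigl(\nu_k-\tau_k+\frac{\gamma_k}2\cos s'\Bigr)h_k(s')\,ds',\qquad h_k=\frac{e^{O(\eps_k)}}{2\pi k}.
$$
The left side vanishes at $s=\pi$, whence $\nu_k-\tau_k=O(\gamma_k\eps_k)$. Consequently
\begin{equation}\label{v}
v(m_k(s))=\frac{\gamma_k}{4\pi k}\bigl(\sin s+O(\eps_k)\bigr).
\end{equation}
By (\ref{P}) and (\ref{v}),
\begin{gather*}
24\pi n\langle v^2P_n\rangle_n=\frac{3\gamma_n^2}{4\pi n}+O(n^{2a-1}\eps_n),\\
\sum_{k\ne n}k\,|\langle v^2P_n\rangle_k|\le Cn\sum_{k\ne n}\frac{k^{3a-2}}{|n^2-k^2|}.
\end{gather*}
Now (\ref{Om}) follows from (\ref{freq}) and (\ref{sum2}).
\end{proof}

\section{Application to rough initial data}\label{sec4}

\subsection{Nonlinear smoothing}

\begin{thm}\label{thm:main}
Let $q\in F_a$ with $\|q\|_a\le R$, and let $u$ be the solution of (\ref{kdv}). For each $n\ge1$ there is a real number $d_n$ such that
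\begin{gather}
\sup_{t\in\R}\,\bigl|\hat u(n,t)-e^{i(\omega_n+d_n)t}\hat q(n)\bigr|\le Cn^{2a-1}\log2n,\label{main1}\\
\Bigl|d_n+\frac{3|\hat q(n)|^2}{\pi n}\Bigr|\le C\bigl(n^{-1}+n^{3a-2}\log2n\bigr).\label{main2}
\end{gather}
\end{thm}

\begin{proof}
If $w$ is the solution with initial value $q-\kappa$, then $u(x,t)=\kappa+w(x+6\kappa t,t)$. This holds for smooth data, and hence for all data by continuity. So we may assume $q\in B$ and $\omega_n=(2\pi n)^3$.

Suppose first that $q$ is finite-gap. By Proposition \ref{prop:bound} there is $N=N(a,R)$ such that Proposition \ref{prop:edge} applies to $u(t)$, with $M=C$, for all $t$ and all $n\ge N$. For $n<N$ take $d_n=0$. Both estimates then follow from Proposition \ref{prop:bound}. If $n\ge N$ and $\gamma_n=0$, then (\ref{edge}) gives $|\hat u(n,t)|\le Cn^a\eps_n$ for all $t$, and again $d_n=0$ will do.

Let $n\ge N$ and $\gamma_n>0$. Fix $t$, and let $x_0$ be the zero that Proposition \ref{prop:edge} provides for $u(t)$. The eigenfunction for $\lambda_n^-$ vanishes at $x_0$ and at $x_0+1$. Thus $\mu_n(x_0,t)=\lambda_n^-$, that is, $\varphi_n(x_0,t)\in2\pi\Z$. It follows that $W_{nn}(\varphi_n(x_0,t))\in2\pi\Z$, and (\ref{W}) gives $|e^{i\Theta_n(x_0,t)}-1|\le C\eps_n$. By (\ref{lin}) this means
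$$
\bigl|e^{-2\pi inx_0}-e^{i\Theta_n(0,0)+i\Omega_nt}\bigr|\le C\eps_n .
$$
Since $\gamma_n\le Cn^a$, we conclude from (\ref{edge}) that
\begin{equation}\label{circle}
\Bigl|\hat u(n,t)-\frac{\gamma_n}2e^{i\Theta_n(0,0)+i\Omega_nt}\Bigr|\le Cn^a\eps_n\qquad(t\in\R).
\end{equation}
Put $d_n=\Omega_n-(2\pi n)^3$. Comparing (\ref{circle}) at the times $t$ and $0$ proves (\ref{main1}). At $t=0$ it also gives $\gamma_n^2=4|\hat q(n)|^2+O(n^{2a}\eps_n)$, so (\ref{main2}) follows from (\ref{Om}).

Now let $q\in B$ be arbitrary. Choose a finite-gap potential $q_j$ of mean zero whose $L^2$ distance from the $j$th Fourier partial sum of $q$ is at most $1/j$. Then $\|q_j\|_a\le R+1$ and $q_j\to q$ in $H^{-1}$. The estimates hold for $q_j$ with numbers $d_{n,j}$ and with a constant independent of $j$. For fixed $n$ the sequence $d_{n,j}$ is bounded. Let $d_n$ be one of its limit points. By Proposition \ref{prop:known} (i) the $n$th Fourier coefficients of the solutions converge at each time. Hence both estimates pass to the limit.
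\end{proof}

\begin{cor}\label{cor:smooth}
Let $q\in F_a$ with $\|q\|_a\le R$, and set $r(t)=u(t)-S(t)q$.

{\rm (i)} The estimate (\ref{intro}) holds, and $r\in C(\R;H^s)$ for every $s<\frac12-3a$.

{\rm (ii)} If $a>0$ and $|\hat q(n)|=n^a$ for all $n\ge1$, then
$$
\lim_{n\to\infty}n^{1-3a}|\hat r(n,t)|=\frac{3|t|}{\pi}\qquad(t\in\R).
$$
\end{cor}

\begin{proof}
By (\ref{main1}),
$$
\hat r(n,t)=e^{i\omega_nt}(e^{id_nt}-1)\hat q(n)+O(n^{2a-1}\log2n),
$$
and $|d_n|\le Cn^{2a-1}$ by (\ref{main2}). This proves (\ref{intro}). The distribution $r(t)$ is real with mean zero, and each of its Fourier coefficients is continuous in $t$. So the rest of (i) follows by dominated convergence. Under the assumption of (ii), (\ref{main2}) gives $n^{1-2a}d_n\to-3/\pi$. In particular $d_n\to0$, and (ii) follows from the same formula.
\end{proof}

\subsection{The Talbot effect}

For integers $\ell$ and $m\ge1$ define the cubic exponential sums
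$$
A_j=\frac1m\sum_{k=0}^{m-1}e^{2\pi i(\ell k^3+jk)/m}\qquad(0\le j<m).
$$
The substitution $k\mapsto-k$ shows that they are real.

\begin{thm}\label{thm:talbot}
Let $q$ be a finite real measure on $\T$, let $\kappa=q(\T)$, and let $u$ be the solution of (\ref{kdv}).

{\rm (i)} If $4\pi^2t=\ell/m$, then
\begin{equation}\label{rev}
u(x,t)=\sum_{j=0}^{m-1}A_j\,q\Bigl(x+6\kappa t-\frac jm\Bigr)+r(x,t),
\end{equation}
where $r(t)\in H^s$ for every $s<1/2$. In particular $u(t)$ is a finite measure, and its singular part is that of the linear solution.

{\rm (ii)} If $t$ is not a rational time, then $u(t)-\kappa$ is the derivative of a continuous periodic function.

{\rm (iii)} If $q$ has an atom, then $u(t)$ is a finite measure if and only if $t$ is a rational time.
\end{thm}

\begin{proof}
Since $q\in F_0$, Corollary \ref{cor:smooth} gives $\hat r(n,t)=O(n^{-1}\log2n)$ for fixed $q$ and $t$. In particular $r(t)\in L^2$. Put $\vartheta=4\pi^2t$, so that
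$$
e^{i\omega_nt}=e^{2\pi i(\vartheta n^3+6\kappa tn)}.
$$

(i) Fourier inversion on $\Z/m\Z$ gives $e^{2\pi i\ell n^3/m}=\sum_jA_je^{-2\pi inj/m}$. So the sum in (\ref{rev}) equals $S(t)q$.

(ii) By Oskolkov's theorem \cite{Osk}, if $f$ has bounded variation and $\vartheta$ is irrational, then $\sum_n\hat f(n)e^{2\pi i(\vartheta n^3+nx)}$ is a continuous function of $x$. Apply this to a primitive of $q-\kappa$. It remains to note that a primitive of $r(t)$ has an absolutely convergent Fourier series.

(iii) In view of (i), suppose that $\vartheta$ is irrational and that $u(t)$ is a finite measure. Then $\nu=S(t)q=u(t)-r(t)$ is a finite measure, and $|\hat\nu(n)|=|\hat q(n)|$ for all $n$. By Wiener's lemma
$$
\sum_x\nu(\{x\})^2=\sum_xq(\{x\})^2>0 .
$$
On the other hand, for every $x$,
$$
\nu(\{x\})=\lim_{N\to\infty}\int_\T\frac1{2N+1}\sum_{|n|\le N}e^{2\pi i(\vartheta n^3+n(x+6\kappa t-\xi))}\,dq(\xi).
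$$
The integrand is bounded by one, and by Weyl's equidistribution theorem it tends to zero for each $\xi$. Hence $\nu$ has no atoms, a contradiction.
\end{proof}

\subsection{Examples}

\subsubsection{The Dirac comb}
Let $\delta_\xi$ be the unit mass at $\xi\in\T$, and let $q=\kappa\delta_0$ with any real $\kappa\ne0$. At $t=1/(16\pi^2)$ we have $\ell/m=1/4$, and (\ref{rev}) becomes
$$
u(x,t)=\frac\kappa2\bigl(\delta_0-\delta_{1/4}+\delta_{1/2}+\delta_{3/4}\bigr)(x+6\kappa t)+r(x,t).
$$
Thus the masses are exactly linear in $\kappa$, however large $\kappa$ is. The nonlinearity affects the atoms only through the drift $6\kappa t$. At every time that is not rational the solution fails to be a measure.

\subsubsection{White noise}
Let $\hat q(0)=0$, and let $\hat q(n)=\overline{\hat q(-n)}$, $n\ge1$, be independent standard complex Gaussian variables. This law is invariant under (\ref{kdv}) \cite{QV}, and smoothing for such random data was examined by Oh \cite{Oh}. By the Borel--Cantelli lemma, almost surely $q\in F_a$ for every $a>0$. Hence, almost surely,
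$$
u-S(\cdot)q\in C(\R;H^s)\qquad\text{for every }s<1/2,
$$
although $q\notin H^{-1/2}$.

\begin{remk}
Corollary \ref{cor:smooth} (ii) shows that the gain of $1-2a$ derivatives is optimal for $0<a<1/2$. We do not claim that the logarithm in (\ref{intro}) is necessary when $q$ is a measure.
\end{remk}

\appendix
\section{Two sums}

For $n\ge1$ we have, with constants depending only on $b$,
\begin{align}
\sum_{l\in\Z,\ l\ne0,n}\frac{(n+|l|)^b}{|l(l-n)|}&\le C_b\,n^{b-1}\log2n&&(0\le b<1),\label{sum1}\\
\sum_{k\ge1,\ k\ne n}\frac{k^b}{|k^2-n^2|}&\le C_b\bigl(n^{-2}+n^{b-1}\log2n\bigr)&&(b<1).\label{sum2}
\end{align}

In (\ref{sum1}), a term with $|l|\le2n$ is at most $3n^{b-1}(|l|^{-1}+|l-n|^{-1})$. A term with $|l|>2n$ is at most $C_b|l|^{b-2}$. Summing these bounds proves (\ref{sum1}).

In (\ref{sum2}), the terms with $k\le n/2$ contribute at most
$$
2n^{-2}\sum_{k\le n}k^b\le C_b\,n^{-2}(1+n^{b+1}\log2n).
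$$
A term with $n/2<k\le2n$ is at most $C_bn^{b-1}/|k-n|$, and a term with $k>2n$ is at most $2k^{b-2}$. This proves (\ref{sum2}).

\end{document}
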